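\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def \Z{\mathbb Z}
\def \C{\mathbb C}
\def \gr{{\rm gr}}
\def \End{{\rm End}}
\def \Hom{{\rm Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large \bf A short proof of nondegeneracy for\\[4pt]
nonlocal vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Haisheng Li states that a nonlocal vertex algebra of
countable dimension over $\C$ is nondegenerate in the sense of Etingof and
Kazhdan if it is irreducible or of PBW type. In this paper we give a short
self-contained proof. We reduce nondegeneracy to a statement about a single
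vertex operator. In the irreducible case this statement comes from Schur's
lemma. In the PBW case it comes from the fact that a nonzero polynomial of
degree less than $2N$ cannot have two zeros of order $N$, and no assumption
on the dimension is needed.
\end{abstract}

\section{Introduction}

In \cite{ek}, Etingof and Kazhdan singled out the vertex algebras $V$ for
which all the maps
\begin{eqnarray*}
Z_{n}: V^{\otimes n}\otimes \C((x_{1}))\cdots ((x_{n}))
&\rightarrow& V((x_{1}))\cdots ((x_{n})),\\
v_{1}\otimes \cdots \otimes v_{n}\otimes f
&\mapsto& fY(v_{1},x_{1})\cdots Y(v_{n},x_{n}){\bf 1}
\end{eqnarray*}
are injective, and called them {\em nondegenerate}. (They took rational
functions $f$; we follow the stronger formulation of \cite{li-cqva}.)
For deformations of such an algebra, the quantum Yang-Baxter equation and
unitarity need not be checked, because they are forced by $\mathcal{S}$-locality.
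The same holds for Li's weak quantum vertex algebras over $\C$
\cite{li-qva}, so it is useful to know which nonlocal vertex algebras are
nondegenerate.

Nondegeneracy was established for irreducible vacuum modules of affine Lie
algebras in \cite{ek}, and for irreducible vertex algebras of countable
dimension in \cite{li-simple}. The main result of \cite{li-cqva}
(Theorem 3.9, Corollary 3.10 and Theorem 3.19) is that {\em a nonlocal
vertex algebra $V$ of countable dimension over $\C$ is nondegenerate if it
is irreducible or of PBW type}. In the irreducible case it also asserts
the injectivity of the analogous maps $\pi_{n}^{W}$ for every nonzero quasi
$V$-module $W$. Here PBW type means that $V$ has a filtration whose
associated graded algebra is a free commutative differential algebra.

Li treats the irreducible case by showing that the relations among products
of $n$ vertex operators form a $V$-module, and then applying the Jacobson
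density theorem. He derives the PBW case from the irreducible one. For this
he constructs a Heisenberg vertex algebra on twice as many generators,
invokes its irreducibility, and uses the Poincar\'e-Birkhoff-Witt theorem
to identify the free commutative differential algebra with a subalgebra of
it.

A related but weaker property is the injectivity of
$Y:V\otimes V\rightarrow V((x))$, where no Laurent series are allowed as
coefficients. Dong and Mason \cite{dm} proved it for simple vertex operator
algebras. Dong, Ren and Yang \cite[Propositions 4.2 and 4.3]{dry} proved it
for simple vertex algebras of countable dimension, and showed by induction
that it passes to products of several vertex operators. Yang \cite{yang}
proved it for vertex superalgebras with a PBW basis, again through the
density theorem and a Heisenberg embedding. This property does not imply
nondegeneracy (see Remark \ref{rexample}).

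In this paper we prove all of Li's statements quoted above by studying the
single map
$$V\otimes W\otimes \C((x))\rightarrow W((x)),\qquad
v\otimes w\otimes f\mapsto fY_{W}(v,x)w.$$
Its injectivity implies everything else, by linear algebra alone. If $V$ is
irreducible, we look at a shortest element of the kernel and apply Schur's
lemma. If $V=W$ is a free commutative differential algebra, then after a
truncation the map becomes an invertible linear change of variables in a
polynomial ring. So the proof uses neither the Heisenberg algebra, nor the
Poincar\'e-Birkhoff-Witt theorem, nor the density theorem, and it never
applies associativity or a filtration to a product of $n$ vertex operators.
The PBW case becomes independent of the irreducible case, and holds in
every dimension.

Several of the ingredients are known. The reduction in Proposition
\ref{preduction} is a version with Laurent coefficients of the induction in
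\cite{dry}. Lemma \ref{lsubmodule} and the passage to the associated graded
algebra are one-variable forms of \cite[Lemma 3.8 and Proposition
3.14]{li-cqva}. The use of Dixmier's form of Schur's lemma comes from
\cite{li-simple}, and choosing a shortest relation is a classical device.
The step that we believe to be new is the proof of Proposition \ref{pfree}.
It rests on Hermite interpolation, that is, on the independence of jets at
distinct points, an idea familiar from the factorization of jet schemes
(cf. \cite{bd}). No result from these papers is assumed in our proofs.

The plan of the paper is as follows: Section 2 contains the definitions and
the reduction to one variable, Section 3 treats the irreducible case, and
Section 4 treats the PBW case.

\section{Nonlocal vertex algebras and a reduction to one variable}

In this section we fix our terminology and reduce the problem to the case
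of one vertex operator.

Vector spaces and tensor products are over $\C$. We write $K_{n}$ for the
field $\C((x_{1}))\cdots ((x_{n}))$. For vector spaces $M$ and $L$ we regard
$M\otimes L((x))$ as a subspace of $(M\otimes L)((x))$; in particular
$M\otimes \C((x))\subset M((x))$. Powers of a binomial are expanded in
nonnegative powers of its second summand.

\begin{de}
A {\em nonlocal vertex algebra} consists of a vector space $V$, a vector
${\bf 1}\in V$ and a linear map $Y:V\rightarrow \Hom (V,V((x)))$, written
$Y(a,x)=\sum_{m\in \Z}a_{m}x^{-m-1}$, with the following properties:
$Y({\bf 1},x)=1_{V}$; $\;Y(v,x){\bf 1}\in v+xV[[x]]$ for $v\in V$; and for
all $a,v,w\in V$ there is $l\ge 0$ with
\begin{equation}\label{eassoc}
(x_{0}+x)^{l}Y(a,x_{0}+x)Y(v,x)w=(x_{0}+x)^{l}Y(Y(a,x_{0})v,x)w.
\end{equation}
A {\em quasi $V$-module} consists of a vector space $W$ and a linear map
$Y_{W}:V\rightarrow \Hom (W,W((x)))$ such that $Y_{W}({\bf 1},x)=1_{W}$ and
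such that for all $a,v\in V$, $w\in W$ there is a nonzero polynomial
$q\in \C[x_{0},x]$ with
\begin{equation}\label{equasi}
q\,Y_{W}(a,x_{0}+x)Y_{W}(v,x)w=q\,Y_{W}(Y(a,x_{0})v,x)w.
\end{equation}
\end{de}

In particular $V$ is itself a quasi $V$-module. For a quasi $V$-module $W$
and $n\ge 1$, we define (cf. \cite{li-simple})
\begin{eqnarray*}
Z_{n}^{W}: V^{\otimes n}\otimes W\otimes K_{n}
&\rightarrow& W((x_{1}))\cdots ((x_{n})),\\
v_{1}\otimes \cdots \otimes v_{n}\otimes w\otimes f
&\mapsto& fY_{W}(v_{1},x_{1})\cdots Y_{W}(v_{n},x_{n})w.
\end{eqnarray*}
For $X\in V^{\otimes n}\otimes K_{n}$, let $\pi_{n}^{W}(X)$ be the map
$w\mapsto Z_{n}^{W}(X\otimes w)$, with the tensor factors reordered in the
evident way. These are the maps $\pi_{n}^{W}$ of \cite{li-cqva}, and
$Z_{n}(X)=Z_{n}^{V}(X\otimes {\bf 1})$. The algebra $V$ is
{\em nondegenerate} if $Z_{n}$ is injective for all $n\ge 1$.

\begin{prop}\label{preduction}
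Let $W$ be a quasi $V$-module such that $Z_{1}^{W}$ is injective. Then
$Z_{n}^{W}$ is injective for all $n\ge 1$. Hence so is $\pi_{n}^{W}$ if
$W\ne 0$, and $V$ is nondegenerate if $W=V$.
\end{prop}

\begin{proof}
Let $n\ge 2$ and suppose that $Z_{n-1}^{W}$ is injective. Put $x=x_{n}$ and
$P=V^{\otimes (n-1)}\otimes K_{n-1}$, and define
$$\Phi: V\otimes W\otimes P((x))\rightarrow (W\otimes P)((x)),\qquad
v\otimes w\otimes g(x)\mapsto Y_{W}(v,x)w\otimes g(x).$$
For each linear functional $\lambda$ on $P$, applied coefficientwise, we
have $(1\otimes \lambda)\Phi=Z_{1}^{W}(1\otimes 1\otimes \lambda)$. So an
element of $\ker \Phi$ is killed by $1\otimes 1\otimes \lambda$ for every
$\lambda$, and is therefore zero. As
$V^{\otimes (n-1)}\otimes K_{n}\subset P((x))$, we can write $Z_{n}^{W}$ as
the composite
$$V^{\otimes n}\otimes W\otimes K_{n}\hookrightarrow
V\otimes W\otimes P((x))\stackrel{\Phi}{\longrightarrow}(W\otimes P)((x))
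\longrightarrow W((x_{1}))\cdots ((x_{n-1}))((x)),$$
where the first arrow moves $v_{n}\otimes w$ to the front and the last is
$Z_{n-1}^{W}$ applied to each coefficient. All three arrows are injective.
The remaining assertions hold because $X\mapsto X\otimes w$ is injective for
$w\ne 0$.
\end{proof}

\section{Nondegeneracy of irreducible nonlocal vertex algebras}

In this section we prove the irreducible half of Li's theorem. A
{\em submodule} of $V^{r}$ is a subspace stable under the diagonal action of
the operators $a_{m}$ for $a\in V$, $m\in \Z$. We call $V$
{\em irreducible} if $V\ne 0$ and its only submodules are $0$ and $V$, and
we write $\End_{V}V$ for the algebra of operators on $V$ that commute with
all $a_{m}$.

Let $W$ be a quasi $V$-module. For $v\in V$ and $F\in W\otimes \C((x))$, we
abbreviate $Z_{1}^{W}(v\otimes F)$ to $Y_{W}(v,x)F$. First we have:

\begin{lem}\label{lsubmodule}
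For any $F_{1},\dots,F_{r}\in W\otimes \C((x))$, the space
$$R=\Big\{(v_{1},\dots,v_{r})\in V^{r}\;\Big|\;
\sum_{i=1}^{r}Y_{W}(v_{i},x)F_{i}=0\Big\}$$
is a submodule of $V^{r}$.
\end{lem}

\begin{proof}
Let $(v_{1},\dots,v_{r})\in R$ and $a\in V$. The $F_{i}$ involve finitely
many vectors $w\in W$, so a single $q\ne 0$ serves in (\ref{equasi}) for all
the triples $(a,v_{i},w)$. Both sides of (\ref{equasi}) are series in
$x_{0}$ with coefficients in $W((x))$, so we may take $\C((x))$-linear
combinations of these identities. Since
$Y_{W}(a,x_{0}+x):W((x))\rightarrow W((x_{0}))((x))$ is $\C((x))$-linear,
we get
$$q\sum_{i}Y_{W}(Y(a,x_{0})v_{i},x)F_{i}
=q\,Y_{W}(a,x_{0}+x)\sum_{i}Y_{W}(v_{i},x)F_{i}=0.$$
The sum on the left lies in $W((x))((x_{0}))$, a vector space over the field
$\C((x))((x_{0}))$, so $q$ can be cancelled. The coefficient of
$x_{0}^{-m-1}$ then shows that $(a_{m}v_{1},\dots,a_{m}v_{r})\in R$.
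\end{proof}

Next is Dixmier's form of Schur's lemma \cite{dix}, with its usual proof.

\begin{lem}\label{lschur}
If $V$ is irreducible and of countable dimension, then $\End_{V}V=\C$.
\end{lem}

\begin{proof}
Let $\phi\in \End_{V}V$ be nonscalar. By irreducibility $\phi-c$ is
invertible for every $c\in \C$, so $V$ is a nonzero vector space over
$\C(t)$, with $t$ acting as $\phi$. This is impossible, since the
uncountably many elements $(t-c)^{-1}$ are linearly independent over $\C$.
\end{proof}

\begin{thm}\label{tirreducible}
Let $V$ be an irreducible nonlocal vertex algebra which is of countable
dimension or, more generally, satisfies $\End_{V}V=\C$. Then $V$ is
nondegenerate. Moreover, for every nonzero quasi $V$-module $W$ and every
$n\ge 1$, the maps $Z_{n}^{W}$ and $\pi_{n}^{W}$ are injective.
\end{thm}

\begin{proof}
By Proposition \ref{preduction} it is enough to show that $Z_{1}^{W}$ is
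injective. If it is not, choose a nonzero element
$\sum_{i=1}^{r}v_{i}\otimes F_{i}$ of its kernel with $r$ minimal. Then
$F_{1},\dots,F_{r}$ are linearly independent over $\C$, and the submodule
$R$ of Lemma \ref{lsubmodule} is nonzero. The first projection
$R\rightarrow V$ is injective by the minimality of $r$, and hence bijective
by irreducibility. Thus
$$R=\{(v,\phi_{2}v,\dots,\phi_{r}v)\;|\; v\in V\}$$
with $\phi_{i}\in \End_{V}V=\C$. Taking $v={\bf 1}$ gives
$F_{1}+\phi_{2}F_{2}+\cdots +\phi_{r}F_{r}=0$, a contradiction.
\end{proof}

\section{Nondegeneracy of nonlocal vertex algebras of PBW type}

In this section we prove the other half of Li's theorem, without using
Section 3. We end with two remarks on the hypotheses.

For a vector space $U$ with basis $\{u_{\alpha}\}$, the {\em free
commutative differential algebra} $FCD(U)$ is the polynomial algebra in the
variables $u_{\alpha,k}$ $(k\ge 0)$, with the derivation
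$\partial u_{\alpha,k}=u_{\alpha,k+1}$. It is a vertex algebra with
$Y(a,x)b=(e^{x\partial}a)b$.

\begin{de}
A nonlocal vertex algebra $V$ is {\em of PBW type} if it is the union of
subspaces $0=E_{-1}\subset E_{0}\subset E_{1}\subset \cdots$ such that
${\bf 1}\in E_{0}$, such that $a_{k}b\in E_{i+j}$ for $a\in E_{i}$,
$b\in E_{j}$, $k\in \Z$, and such that $\gr V=\bigoplus_{i}E_{i}/E_{i-1}$,
with the operations
$$(a+E_{i-1})_{k}(b+E_{j-1})=a_{k}b+E_{i+j-1},$$
is isomorphic to $FCD(U)$ for some vector space $U$.
\end{de}

The following is the key step:

\begin{prop}\label{pfree}
Let $A=FCD(U)$, where $U$ is any vector space. Then $Z_{1}^{A}$ is
injective.
\end{prop}

\begin{proof}
Put $K=\C((x))$. The map $Z_{1}^{A}:A\otimes A\otimes K\rightarrow A((x))$
is the homomorphism of $K$-algebras given by
$$u_{\alpha,k}\otimes 1\mapsto
\sum_{j\ge k}u_{\alpha,j}\frac{x^{j-k}}{(j-k)!},
\qquad 1\otimes u_{\alpha,k}\mapsto u_{\alpha,k}.$$
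Let $X$ be in its kernel. For some finite set $I$ and some $N\ge 1$, $X$ is
a polynomial over $K$ in the $2N|I|$ variables $u_{\alpha,k}\otimes 1$ and
$1\otimes u_{\alpha,k}$ with $\alpha\in I$, $k<N$. In the equation
$Z_{1}^{A}(X)=0$, set $u_{\alpha,j}=0$ for all $j\ge 2N$. In terms of the
generic polynomials
$$p_{\alpha}(t)=\sum_{j<2N}u_{\alpha,j}\frac{t^{j}}{j!}$$
and their $t$-derivatives, the result is that $X$ vanishes under the
substitution
\begin{equation}\label{esubst}
u_{\alpha,k}\otimes 1\mapsto p_{\alpha}^{(k)}(x),\qquad
1\otimes u_{\alpha,k}\mapsto p_{\alpha}^{(k)}(0)
\qquad (\alpha\in I,\; k<N).
\end{equation}
The right-hand sides are $2N|I|$ linear forms over $K$ in the $2N|I|$
variables $u_{\alpha,j}$ $(\alpha\in I,\; j<2N)$. A common zero of these
forms is a family of polynomials in $K[t]$ of degree less than $2N$, each
divisible by $t^{N}(t-x)^{N}$, so it is trivial. Thus (\ref{esubst}) is an
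invertible linear change of variables over $K$, and $X=0$.
\end{proof}

\begin{thm}\label{tpbw}
Every nonlocal vertex algebra $V$ of PBW type is nondegenerate.
\end{thm}

\begin{proof}
Choose subspaces $V_{i}$ with $E_{i}=E_{i-1}\oplus V_{i}$, and use them to
identify $V=\bigoplus_{i}V_{i}$ with $\gr V$ as a vector space. Grade
$V\otimes V\otimes \C((x))$ by placing $V_{i}\otimes V_{j}\otimes \C((x))$
in degree $i+j$. Let $X$ be a nonzero element and let $X_{d}$ be its
nonzero component of highest degree $d$. The terms of lower degree are sent
by $Z_{1}^{V}$ into $E_{d-1}((x))$, so the $V_{d}((x))$-component of
$Z_{1}^{V}(X)$ is $Z_{1}^{\gr V}(X_{d})$. This is nonzero by Proposition
\ref{pfree}. Hence $Z_{1}^{V}$ is injective, and Proposition
\ref{preduction} applies.
\end{proof}

Theorems \ref{tirreducible} and \ref{tpbw} together contain Li's theorem.

\begin{rem}\label{rconverse}
Nothing is lost in the reduction to one variable: $V$ is nondegenerate if
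and only if $Z_{1}^{V}$ is injective, if and only if $Z_{2}$ is injective.
By Proposition \ref{preduction} we need only check that the injectivity of
$Z_{2}$ implies that of $Z_{1}^{V}$. For $w={\bf 1}$, equation
(\ref{eassoc}) takes place in $V((x_{0}))[[x]]$, where $(x_{0}+x)^{l}$ can
be cancelled. So a relation
$\sum_{i}f_{i}(x_{0})Y(a^{(i)},x_{0})b^{(i)}=0$ gives
$$\sum_{i}f_{i}(x_{0})Y(a^{(i)},x_{0}+x_{2})Y(b^{(i)},x_{2}){\bf 1}=0.$$
Substituting $x_{0}=x_{1}-x_{2}$, we see that
$\sum_{i}a^{(i)}\otimes b^{(i)}\otimes f_{i}(x_{1}-x_{2})$ lies in
$\ker Z_{2}$. It is therefore zero, and setting $x_{2}=0$ finishes the
argument.
\end{rem}

\begin{rem}\label{rexample}
The following examples are from \cite[Remark 3.11]{li-cqva}. Let $V$ be
$\C[t]$ or $\C((t))$, with $Y(f,x)g=f(t+x)g(t)$. The element
$t\otimes 1\otimes 1-1\otimes t\otimes 1-1\otimes 1\otimes x$ lies in
$\ker Z_{1}^{V}$, so $V$ is degenerate by Remark \ref{rconverse}. For
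$\C[t]$ the map $Y:V\otimes V\rightarrow V((x))$ is nevertheless injective
\cite[Proposition 4.3]{dry}, so the Laurent coefficients in Proposition
\ref{preduction} are essential. The algebra $\C((t))$ is irreducible, so the
condition on $\End_{V}V$ in Theorem \ref{tirreducible} cannot simply be
dropped.
\end{rem}

\end{document}
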